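# Deconstructed Higgsless Models with Arbitrary Delocalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this note we derive tree-level bounds on linear Higgsless mooses that hold for any number of sites, any gauge couplings and $f$-constants, and any flavor-universal profile of the left-handed fermions. We first extend the known 25% limit on one-site delocalization to delocalization over any number of sites. When $\alpha S$ vanishes, the delocalization in excess of the ideal profile must be below 13% if $W_LW_L$ scattering is unitary up to 2 TeV, and below 9% if it is unitary up to 3 TeV. We then show that no profile, not even the ideal one, removes all low-energy deviations. An exact inequality forces the $WWZ$ coupling above its standard model value, by at least 0.6% and 1.2% for these two cutoffs. In the limit of weak electroweak couplings the minimal deviation grows logarithmically with the cutoff, and we find the optimal coefficient.

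## 1. Introduction

Higgsless models [2] rely on heavy vector bosons to postpone the violation of unitarity in longitudinal $W$ scattering. If the fermions are localized, the same bosons make the electroweak corrections too large [3]. Delocalizing the fermions can cancel $\alpha S$ [4].

Chivukula, Simmons, He, Kurachi and Tanabashi [1] computed the cost of this cancellation for a fermion shared between two adjacent sites. For weakly gauged endpoints and $\alpha S=0$, they found that the fraction $x_1$ on the second site produces a contact interaction

$$\frac{\alpha\delta}{4s^2c^2}=x_1M_W^2\Sigma_Z ,\tag{1.1}$$

where $\Sigma_Z$ is the sum of the inverse squared masses of the heavy neutral bosons. Requiring one such boson to be lighter than $\sqrt{8\pi}\,v$, and using $\alpha\delta/4s^2c^2<10^{-3}$ [13], they obtained $x_1\le 25\%$.

Later work showed how to avoid this cost. Multi-site couplings were treated at leading order in ref. [5]. Ref. [6] found that every moose has an "ideal" profile for which $\alpha\delta$ vanishes and $\alpha S$ is negligible. The leading deviations then appear in the gauge boson self-couplings, as the operator identities of ref. [9] explain. These deviations were computed for flat and anti-de Sitter backgrounds [7] and for the three-site model [8]. To our knowledge, neither they nor the amount of delocalization have been bounded for a general moose with a general profile.

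We supply both bounds here.

- Eqns. (6.4) and (6.5) generalize the result of ref. [1] to any number of sites and any couplings. They also show that the fermions must extend a minimum distance along the moose.
- Eqns. (7.3) and (7.5) bound the $WWZ$ coupling from below, independently of the profile. Thus the conflict between unitarity and standard-model-like couplings, found in ref. [3] for localized fermions, persists for every delocalization.

We make no expansion in couplings or masses in deriving these inequalities. Unitarity is imposed on the Goldstone boson amplitude, in the form specified in section 3.3.

Sections 2 and 3 describe the model. Sections 4 and 5 compute $\alpha\delta$ and bound the scattering amplitude. Sections 6 and 7 derive the two main results. Section 8 gives numerical examples, and section 9 concludes.

## 2. Review of the Gauge Sector

The moose has $SU(2)$ groups at sites $0,\dots,N$, with $N\ge1$, and a $U(1)$ group at site $N+1$. Its Lagrangian is

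$$\mathcal L=\frac14\sum_{j=1}^{N+1}f_j^2\,{\rm tr}\,|D_\mu U_j|^2-\sum_{i=0}^{N+1}\frac1{2g_i^2}\,{\rm tr}\,F^i_{\mu\nu}F^{i\mu\nu}.\tag{2.1}$$

We use the familiar analogy with a loaded string [14]. Define

$$\mu_i=\frac1{g_i^2},\qquad \frac1{F^2}=\sum_j\frac1{f_j^2},\qquad \ell_j=\frac{F^2}{f_j^2},\qquad \tau_i=\sum_{j\le i}\ell_j .$$

Site $i$ lies at $\tau_i\in[0,1]$, and link $j$ is the interval $(\tau_{j-1},\tau_j)$. A gauge boson wavefunction $\psi_i$ is extended to $[0,1]$ by linear interpolation. Integrals without limits run over $[0,1]$.

The kinetic and mass terms are the quadratic forms $\sum\mu_i\psi_i^2$ and $(F^2/4)\int\psi'^2d\tau$. An eigenstate of mass $m$ therefore satisfies

$$-\psi'\big|_{{\rm link}\ j}=\lambda\sum_{i<j}\mu_i\psi_i,\qquad \lambda=\frac{4m^2}{F^2}.\tag{2.2}$$

Charged modes obey $\psi_{N+1}=0$, and massive neutral modes obey $\sum_{i=0}^{N+1}\mu_i\psi_i=0$. The photon is the constant $\psi_i=e$, with $e^{-2}=\sum_{i=0}^{N+1}\mu_i$.

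Let $w$ be the lightest charged mode and $z$ the lightest massive neutral mode. The mass matrices are tridiagonal with negative off-diagonal entries. By the oscillation and interlacing theorems for such matrices [14], $w$ has no node on sites $0,\dots,N$, $z$ changes sign exactly once, and $M_W<M_Z$. We normalize them by

$$w'=-1\ \text{ on the last link},\qquad \sum_i\mu_iz_i^2=1,\qquad z_0>0 .$$

Then $w$ is positive and strictly decreasing on $[0,1)$. The coupling of the $Z$ to the hypercharge current has magnitude $g_Y\equiv-z_{N+1}>0$, so that $g_Y^2=[\xi_Z]_{YY}$ in the notation of ref. [1]. We set $c_W=M_W/M_Z$ and $s_W^2=1-c_W^2$.

The Wronskian of $w$ and $z$ is constant on each link, and eqn. (2.2) gives its jumps at the sites. Hence

$$(zw'-wz')\big|_{{\rm link}\ j}=(\lambda_Z-\lambda_W)\sum_{i<j}\mu_iw_iz_i .\tag{2.3}$$

Evaluating this at $\tau=1$, we find

$$\lambda_W\sum_{i=0}^N\mu_iw_iz_i=\frac{c_W^2}{s_W^2}\,g_Y .\tag{2.4}$$

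## 3. A Moose with Arbitrarily Delocalized Fermions

The fermions couple through

$$\mathcal L_f=\vec J^{\,\mu}_L\cdot\sum_{i=0}^Nx_i\vec A^i_\mu+J_Y^\mu A_\mu^{N+1},\qquad\sum_ix_i=1 .\tag{3.1}$$

The $x_i$ may have either sign. We assume only that the resulting $W$ coupling $g_W$ is positive.

### 3.1 Notation

The ideal profile of ref. [6] is

$$x_i^*=\lambda_W\mu_iw_i .$$

It is positive, and it sums to one by eqn. (2.2). We write $\langle h\rangle=\sum_ix_i^*h_i$ and $\bar w=\langle w\rangle$. This average is a property of the gauge sector, whatever the actual fermion profile may be.

On link $j$, define the cumulative profiles

$$R=\sum_{i<j}x_i,\qquad R^*=\sum_{i<j}x_i^*=-w' .$$

Summation by parts gives $\sum x_iw_i=\int RR^*d\tau$. In particular $\bar w=\int R^{*2}d\tau$. Since $\sum\mu_iw_i^2=\bar w/\lambda_W$, the $W$ couplings of the actual and of the ideal fermion are

$$g_W=\sqrt{\frac{\lambda_W}{\bar w}}\int RR^*d\tau,\qquad g_*=\sqrt{\lambda_W\bar w}.\tag{3.2}$$

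We also define $v_*=2M_W/g_*=F/\sqrt{\bar w}$.

### 3.2 Electroweak Parameters

Following section 8 of ref. [1], we define $\alpha\delta$ exactly as the fraction of $G_F$ that does not come from $W$ exchange:

$$\frac{\alpha\delta}{4s^2c^2}=1-\frac{g_W^2}{4\sqrt2G_FM_W^2}\equiv\sin^2\theta .\tag{3.3}$$

In place of $\alpha S$ we use

$$\kappa=\frac{g_W}{g_*}=\frac1{\bar w}\int RR^*d\tau .\tag{3.4}$$

To relate $\kappa$ to observables, expand $w$ in the orthonormal neutral modes. Its squared norm is $\bar w/\lambda_W$. Its photon component is $e/\lambda_W$, and its $Z$ component is given by eqn. (2.4). Bessel's inequality then bounds $g_*$ from below.

All modes other than the photon have $\lambda\ge\lambda_Z$. Hence $\bar w=\int w'^2d\tau\ge\lambda_Z(\bar w/\lambda_W-e^2/\lambda_W^2)$, which bounds $g_*$ from above. Together,

$$e^2+\frac{c_W^4}{s_W^4}\,g_Y^2\ \le\ g_*^2\ \le\ \frac{e^2}{s_W^2}.\tag{3.5}$$

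In the parametrization of four-fermion amplitudes used in ref. [1], $\alpha T=0$ means $g_Y=es_W/c_W$. The two ends of eqn. (3.5) then coincide, and to first order

$$\kappa=1+\frac{\alpha S}{4s_W^2}.\tag{3.6}$$

We therefore take $\kappa=1$ as the exact form of the condition $\alpha S=0$. Note also that $v_*=\kappa v/\cos\theta$, where $v=(\sqrt2G_F)^{-1/2}$.

### 3.3 The Unitarity Criterion

As in refs. [10, 11], we use the equivalence theorem and switch off $g_{N+1}$, which does not affect the charged modes. All $SU(2)$ couplings are kept finite.

The Goldstone boson eaten by the $W$ has squared component $\rho_j\ell_j$ on link $j$, where

$$\rho=\frac{R^{*2}}{\bar w},\qquad\int\rho\,d\tau=1 .$$

Its tree-level scattering amplitude is given in eqns. (47) and (48) of ref. [11]. With the external masses neglected, the coefficient of $\delta^{ab}\delta^{cd}$ is

$$A(s,t,u)=(s-u)\,\mathcal G(-t)+(s-t)\,\mathcal G(-u),$$

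$$\mathcal G(Q^2)=\sum_{n=0}^N\frac{\gamma_n^2}{m_n^2+Q^2}+\frac1{3F^2}\sum_j\rho_j^2\ell_j^3,\qquad\gamma_n=\int\rho\,\psi^{(n)}d\tau .\tag{3.7}$$

Here the $\psi^{(n)}$ are the normalized charged modes, including the $W$ itself. The last term in $\mathcal G$ is the Goldstone boson contact interaction.

The isospin-zero amplitude is $3A(s,t,u)+A(t,s,u)+A(u,t,s)=2A(s,t,u)$. Its $s$-wave is

$$a_0(s)=\frac s{8\pi}\int_0^1(2-\xi)\,\mathcal G(\xi s)\,d\xi ,\tag{3.8}$$

which increases with $s$. We call the model *unitary up to* $\Lambda$ if $a_0(\Lambda^2)\le1/2$. Without heavy vector bosons, and neglecting $W$ exchange, this gives the usual $\Lambda\le\sqrt{8\pi}\,v\simeq1.2$ TeV. A coupled-channel criterion is more restrictive, so it implies the same bounds.

## 4. $[G_{CC}(0)]_{WW}$, $[\xi_W]_{WW}$, and $\alpha\delta$

At zero momentum the charged correlation function between sites $i$ and $j$ is $(4/F^2)\,[1-\max(\tau_i,\tau_j)]$. Summing over the profile gives

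$$4\sqrt2G_F=[G_{CC}(0)]_{WW}=\frac4{F^2}\int R^2d\tau .$$

The $W$ residue is $[\xi_W]_{WW}=g_W^2$. Eqns. (3.2) and (3.3) then yield

$$\cos\theta=\frac{\int RR^*d\tau}{\sqrt{\int R^2d\tau\,\int R^{*2}d\tau}} .\tag{4.1}$$

Thus $\theta$ is the angle between the actual and the ideal cumulative profiles. This is an all-orders form of the contact term computed in ref. [5], and it displays the positivity of $\alpha\delta$ noted in ref. [6].

## 5. $\mathcal G(Q^2)$, $a_0$, and $\Lambda$

The function $\mathcal G$ obeys a variational principle:

$$\mathcal G(Q^2)=\frac4{F^2}\,\sup_h\ \frac{\left(\int\rho h\,d\tau\right)^2}{\int h'^2d\tau+(4Q^2/F^2)\sum_i\mu_ih_i^2}.\tag{5.1}$$

The supremum runs over continuous, piecewise smooth functions with $h(1)=0$.

To see this, write $h=\sum_nc_n\psi^{(n)}+\sum_jb_j$, where $b_j$ is supported on link $j$ and vanishes at its ends. The $\psi^{(n)}$ have constant slope on each link, so the denominator has no cross terms. The supremum is then a sum of separate contributions. Mode $n$ contributes $\gamma_n^2/(\lambda_n+4Q^2/F^2)$. Link $j$ contributes $\rho_j^2\ell_j^3/12$, attained by a parabola. Their sum reproduces eqn. (3.7).

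We now build trial functions from the $W$ wavefunction. Choose a level $0<\omega\le w_0$ and a piecewise smooth function $\chi\ge0$ with $\chi(0)=\chi(1)=0$. Set

$$y=\max(0,\,1-w/\omega),\qquad h=\chi(y),\qquad I_1=\int_0^1\chi\,dy,\qquad I_2=\int_0^1\chi'^2dy .$$

Where $y>0$ we have $dy=R^*d\tau/\omega$. Moreover $1-R^*$ is the ideal weight of the sites with $y_i>y$. It follows that

$$\int\rho h\,d\tau=\frac\omega{\bar w}\int_0^1\chi R^*dy=\frac\omega{\bar w}\left[I_1-\Big\langle\int_0^y\chi\Big\rangle\right],$$

$$\int h'^2d\tau=\frac1\omega\int_0^1\chi'^2R^*dy\le\frac{I_2}\omega,\qquad \lambda_W\sum_i\mu_ih_i^2=\frac1\omega\Big\langle\frac{\chi^2}{1-y}\Big\rangle .$$

Let $E_1$ and $E_2$ be any numbers with

$$\Big\langle\int_0^y\chi\Big\rangle\le E_1\le I_1,\qquad\Big\langle\frac{\chi^2}{1-y}\Big\rangle\le E_2 .$$

Using $F^2=\bar wv_*^2$ and $4/F^2=\lambda_W/M_W^2$, eqn. (5.1) gives

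$$\mathcal G(Q^2)\ge\frac4{v_*^2}\left(\frac\omega{\bar w}\right)^3\frac{(I_1-E_1)^2}{I_2+E_2Q^2/M_W^2}.\tag{5.2}$$

The partial wave of a single pole involves the function [12]

$$\phi(\eta)=\frac23\int_0^1\frac{(2-\xi)\,d\xi}{1+\xi\eta}=\frac2{3\eta}\left[\Big(2+\frac1\eta\Big)\ln(1+\eta)-1\right],\tag{5.3}$$

which decreases from $\phi(0)=1$. Inserting eqn. (5.2) in eqn. (3.8), we find that any moose unitary up to $\Lambda$ satisfies

$$\frac{12}{I_2}\left(\frac\omega{\bar w}\right)^3(I_1-E_1)^2\ \phi\!\left(\frac{E_2\Lambda^2}{I_2M_W^2}\right)\le\frac{8\pi v_*^2}{\Lambda^2}.\tag{5.4}$$

The next two sections use two different choices of $\omega$ and $\chi$.

## 6. $\alpha S$, $\alpha\delta$, and the Amount of Delocalization

Suppose the fermion occupies sites $0,\dots,k$, for any $1\le k\le N$. Then $R=1$ for $\tau>\tau_k$. Define

$$p=\int_0^{\tau_k}\rho\,d\tau=1-q,\qquad X=1-\frac{\int_0^{\tau_k}RR^*d\tau}{\int_0^{\tau_k}R^{*2}d\tau}.\tag{6.1}$$

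The number $p$ is the fraction of the eaten Goldstone boson on the links spanned by the fermion. The number $X$ is the average delocalization on those links in excess of the ideal amount. For $k=1$ it is $X=1-x_0/x_0^*$, which reduces to $x_1$ in the limit $g_0\ll g_i$ taken in ref. [1].

Take $\omega=w_k$ in section 5, and let $\epsilon=\langle y\rangle$. Then

$$\int_{\tau_k}^1RR^*d\tau=w_k,\qquad q\bar w=\int_{\tau_k}^1R^{*2}d\tau=w_k(1-\epsilon).$$

Eqn. (3.4) becomes

$$\kappa=p\,(1-X)+\frac q{1-\epsilon}.\tag{6.2}$$

Applying the Cauchy–Schwarz inequality separately on $[0,\tau_k]$ and $[\tau_k,1]$ gives

$$\int R^2d\tau\ge\bar w\left[p(1-X)^2+\frac q{(1-\epsilon)^2}\right].$$

By eqn. (4.1) the left side is $\bar w\kappa^2/\cos^2\theta$. Dividing by $\bar w$ and subtracting the square of eqn. (6.2), we obtain

$$\kappa^2\tan^2\theta\ge pq\,\zeta^2,\qquad\zeta\equiv\frac1{1-\epsilon}-(1-X).\tag{6.3}$$

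Eqn. (6.2) also gives $1-X=\kappa-q\zeta$ and $(1-\epsilon)^{-1}=\kappa+p\zeta$. Therefore

$$\big|X-(1-\kappa)\big|\le\kappa\tan\theta\sqrt{\frac qp},\qquad\quad\epsilon\le\bar\epsilon\equiv1-\frac1{\kappa\left(1+\tan\theta\sqrt{p/q}\right)}.\tag{6.4}$$

At $\kappa=1$, eqns. (6.2) and (6.3) say that

$$pX=\frac{q\,\epsilon}{1-\epsilon},\qquad\tan^2\theta\ge\frac{X\epsilon}{1-\epsilon}.$$

The second relation is the exact multi-site counterpart of eqn. (1.1). Indeed, for $k=1$, $g_0\ll g_i$ and $\tau_1\ll1$, the parameter $\epsilon$ tends to $M_W^2\Sigma_Z$.

We next impose unitarity with $\chi=y(1-y)$, for which $I_1=1/6$ and $I_2=1/3$. Since $\chi\le1/4$ and $\chi^2/(1-y)\le y/4$, we may take $E_1=E_2=\epsilon/4$. For $\epsilon\le1/2$ we have $1-\frac32\epsilon\ge(1-\epsilon)^2$. The prefactor of $\phi$ in eqn. (5.4) is then

$$\frac{q^3\,(1-\frac32\epsilon)^2}{(1-\epsilon)^3}\ge q^3(1-\epsilon).$$

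Hence, whenever $\bar\epsilon\le1/2$,

$$\boxed{\ (1-p)^3\,(1-\bar\epsilon)\ \phi\!\left(\frac{3\bar\epsilon\,\Lambda^2}{4M_W^2}\right)\le\frac{8\pi v_*^2}{\Lambda^2}\ }\tag{6.5}$$

The left side decreases with $p$, $\theta$ and $\kappa$. Upper limits on $\alpha S$ and $\alpha\delta$ therefore give a *lower* bound on $p$. The first inequality in eqn. (6.4) converts this into an *upper* bound on $X$. Neither bound depends on $k$ or $N$.

Subtracting the ideal profile in eqn. (6.1) is necessary at general couplings. Consider $N=1$, $g_0=g_1$, $\tau_1=0.04$, with ideal fermions. This model has $\kappa=1$, $\alpha\delta=0$ and a heavy $W$ boson near 0.8 TeV, yet $x_1\simeq1/2$. The 25% limit on $x_1$ itself is thus special to the limit taken in ref. [1].

## 7. $[\xi_Z]_{YY}$, $g_{WWZ}$, and $\Delta g_1^Z$

### 7.1 An Exact Inequality

The triple gauge coupling is

$$g_{WWZ}=\frac{\sum_i\mu_iw_i^2z_i}{\sum_i\mu_iw_i^2}=\frac{\langle wz\rangle}{\bar w}.$$

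We measure its deviation from the standard model by

$$\Delta=\frac{s_W^2}{c_W^2}\,\frac{g_{WWZ}}{g_Y}-1 .\tag{7.1}$$

This observable vanishes in the tree-level standard model and does not involve the $x_i$.

We first show that $H_i=(z_i+g_Y)/w_i$ is non-increasing for $0\le i\le N$.

1. The terms of the sum in eqn. (2.3) change sign at most once, from positive to negative. Their total is positive by eqn. (2.4). Every partial sum is therefore positive, and $z/w$ is decreasing.
2. By eqn. (2.2), the ratio $z'/w'$ on link $j$ equals $\lambda_Z/\lambda_W$ times the average of $z_i/w_i$ over $i<j$, with weights $x_i^*$. It therefore decreases with $j$.
3. Since $w_{N+1}=0$ and $z_{N+1}=-g_Y$, the number $H_i$ is the average of $z'/w'$ over the links $j>i$, with positive weights $w_{j-1}-w_j$. It therefore cannot increase with $i$.

Both $w_i$ and $H_i$ are thus non-increasing, which gives Chebyshev's sum inequality

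$$\langle w^2H\rangle\langle w\rangle-\langle w^2\rangle\langle wH\rangle=\frac12\sum_{i,j}x_i^*x_j^*\,w_iw_j\,(w_i-w_j)(H_i-H_j)\ge0 .\tag{7.2}$$

By definition $\langle w^2H\rangle=\bar w\,(g_{WWZ}+g_Y)$, and eqn. (2.4) gives $\langle wH\rangle=g_Y/s_W^2$. Substituting these, we find

$$\boxed{\ c_W^2\,\Delta\ \ge\ V\equiv\frac{\langle(w-\bar w)^2\rangle}{\bar w^2}\ >\ 0\ }\tag{7.3}$$

The $WWZ$ coupling exceeds its standard model value in every such moose. The excess is controlled by the variance of the $W$ wavefunction in the ideal profile.

### 7.2 The Bound from Unitarity

Now take $\omega=\bar w$ in section 5, so that $\langle y^2\rangle\le V\le c_W^2\Delta$. If $\chi\le y\sqrt{1-y}$, then $\int_0^y\chi\le y^2/2$ and $\chi^2/(1-y)\le y^2$. We may therefore take $E_1=c_W^2\Delta/2$ and $E_2=c_W^2\Delta$.

A convenient family of trial functions, labeled by $0<\beta\le1$, is

$$\chi=y\,\min\left\{\sqrt{1-y},\ \frac{1-y}{\sqrt\beta}\right\},$$

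$$I_1=\frac4{15}-\frac{\beta^{3/2}}6+\frac{\beta^{5/2}}{15},\qquad I_2=\frac58-\frac\beta2+\frac{5\beta^2}{24}-\frac14\ln\beta .\tag{7.4}$$

Eqn. (5.4) shows that either $c_W^2\Delta>2I_1$, which is a deviation of order one, or

$$\boxed{\ \frac{12}{I_2}\left(I_1-\frac{c_W^2\Delta}2\right)^2\phi\!\left(\frac{\Delta\,\Lambda^2}{I_2M_Z^2}\right)\le\frac{8\pi v_*^2}{\Lambda^2}\ }\tag{7.5}$$

The left side decreases with $\Delta$, so this is a lower bound on $\Delta$. By eqn. (3.5), $v_*$ is bounded above in terms of $e$, $M_W$, $M_Z$ and $g_Y$. Nothing in eqn. (7.5) depends on the left-handed fermion profile.

The conventional parameter is defined by $g_{WWZ}=e\,(c_Z/s_Z)(1+\Delta g_1^Z)$, with $s_Z^2c_Z^2=e^2/(4\sqrt2G_FM_Z^2)$. For $\alpha T=0$, eqns. (3.3)–(3.5) give $s_Z^2c_Z^2=s_W^2c_W^2\cos^2\theta/\kappa^2$. To first order, then,

$$\Delta=\Delta g_1^Z+\frac1{c^2-s^2}\left(\frac{\alpha S}{4s^2}+\frac{\alpha\delta}{8s^2c^2}\right).\tag{7.6}$$

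Delocalization can move the deviation among the three terms on the right, but it cannot change their sum. In particular, ideal fermions have $\Delta g_1^Z=\Delta$ at this order.

### 7.3 Optimality

Let $g_0,g_{N+1}\to0$ at fixed ratio. Then $w\to1-\tau$, $\rho\to1$ and $v_*\to F=v$, and $x_i^*=g_0^2\mu_i(1-\tau_i)+O(g_0^4)$ for $i\ge1$. The $H_i$ are equal up to relative order $g_0^2$, so eqn. (7.3) is saturated at leading order:

$$\frac\Delta{M_Z^2}\to\frac{4J}{v^2},\qquad J=\sum_{i=1}^N\mu_i\,\tau_i^2(1-\tau_i).\tag{7.7}$$

Eqns. (7.6) and (7.7) reproduce the flat-space results (4.12) and (4.13) of ref. [7] for equal bulk couplings.

In this limit, choose equal links $\ell=1/(N+1)$ and couplings $\mu_i\propto1/(\tau_i\sqrt{1-\tau_i})$, scaled to give any desired $J$. The heavy modes vanish at both ends of the moose, and $W$ exchange drops out. For a piecewise linear $h$ with $h(0)=h(1)=0$, we have $\int h\,d\tau=\ell\sum h_i$, and the Cauchy–Schwarz inequality gives

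$$\int h'^2d\tau\ge12\Big(\int h\,d\tau\Big)^2,\qquad\sum_i\mu_ih_i^2\ge\frac J{\sigma^2}\Big(\int h\,d\tau\Big)^2 .$$

Here $\sigma=\ell\sum_i\tau_i\sqrt{1-\tau_i}$, and $\sigma\le4/15$ because $\tau\sqrt{1-\tau}$ is concave.

These two inequalities bound the vector exchange part of eqn. (5.1). The contact part is $\ell^2/3v^2$. We obtain

$$a_0(\Lambda^2)\le\frac{\Lambda^2}{16\pi v^2}\left[\ell^2+\phi\!\left(\frac{75\,\Delta\,\Lambda^2}{64\,M_Z^2}\right)\right].\tag{7.8}$$

For large $N$, every $\Delta$ that makes the $\phi$ term smaller than $8\pi v^2/\Lambda^2$ is therefore realized by a moose unitary up to $\Lambda$.

At large argument, $\phi(\eta)\sim(4/3\eta)\ln\eta$. In eqn. (7.5) take $\Lambda\to\infty$ and then $\beta\to0$, so that $I_1\to4/15$. The resulting lower bound agrees with the upper bound from eqn. (7.8). The infimum of $\Delta$ over all mooses, in the weak-coupling limit, is

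$$\Delta_{\min}=\frac{32}{225\pi}\,\frac{M_Z^2}{v^2}\,\ln\frac{\Lambda^2}{v^2}\ \big[1+o(1)\big].\tag{7.9}$$

This coefficient is optimal for the elastic criterion of section 3.3. Inelastic channels could require a larger $\Delta$.

## 8. Examples

The numbers in this section are evaluations by hand of the closed forms above.

### 8.1 Bounds for a General Moose

We take $M_W=80$ GeV, $c_W^2=0.77$ and $v_*=246$ GeV. For the bounds on $X$ and $p$ we set $\kappa=1$ and $\tan^2\theta\le10^{-3}$, the 95% CL limit used in ref. [1]. For the bound on $\Delta$ we use $\beta=1/4$, which gives $I_1=119/480$ and $I_2=0.8596$.

| $\Lambda$ (TeV) | 1.5 | 2 | 3 | 5 |
|---|---|---|---|---|
| $8\pi v_*^2/\Lambda^2$ | 0.676 | 0.380 | 0.1690 | 0.0608 |
| $X<$ | 26% | **13%** | **9%** | 7.5% |
| $p>$ | 0.014 | 0.055 | 0.10 | 0.15 |
| left side of (6.5) | 0.684 | 0.384 | 0.1719 | 0.0674 |
| $c_W^2\Delta>$ | 0.0015 | 0.0050 | 0.0095 | 0.0145 |
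| left side of (7.5) | 0.683 | 0.384 | 0.1697 | 0.0611 |
| $\Delta>$ | 0.19% | **0.64%** | **1.2%** | 1.8% |

The left side of eqn. (6.5) is evaluated at $p/q=10^{-3}/X^2$, and that of eqn. (7.5) at the listed $c_W^2\Delta$. Each exceeds $8\pi v_*^2/\Lambda^2$, which establishes the listed bound.

Ref. [1] imposed unitarity through a limit on the lightest heavy mass, while we impose it on the partial wave. The table shows that its 25% corresponds to a cutoff of about 1.5 TeV, and that any higher cutoff tightens the bound.

We have not shown that the finite-$\Lambda$ entries are optimal. For comparison, the mooses of section 7.3 attain $c_W^2\Delta\simeq0.0073$ at 2 TeV and $0.013$ at 3 TeV, at leading order in the electroweak couplings.

### 8.2 A Four-Site Model

As a check, consider Set 3 of ref. [1]. Its parameters give $\tau_1=0.01499$, $\ell_2=\ell_3=0.49250$ and $\lambda_W=0.42596$. On the three links,

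$$R^*=(0.96084,\ 0.98689,\ 1),\qquad R=(0.51911,\ 1,\ 1).$$

Eqn. (4.1) yields $\sin^2\theta=3.04\times10^{-3}$. This agrees with the value found in ref. [1] by numerical diagonalization, whereas the leading-order formula (1.1) gives $3.35\times10^{-3}$.

We also find $\kappa=1.000$, $X=0.460$ and $p=0.0140$. Then $X^2p/q=3.01\times10^{-3}$, to be compared with $\tan^2\theta=3.05\times10^{-3}$. The first inequality of eqn. (6.4) is saturated to better than 2%.

## 9. Conclusions

We have extended the limit of ref. [1] from one-site delocalization with weakly gauged endpoints to delocalization over any number of sites at any couplings. The quantity that is bounded in general is the excess over the ideal profile. For vanishing $\alpha S$ it is below 13% in models unitary up to 2 TeV, and below 9% in models unitary up to 3 TeV.

Choosing the ideal profile does not hide the heavy vector bosons. The $WWZ$ coupling exceeds its standard model value for every geometry, and unitarity sets a floor on the excess that no fermion profile can lower.

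These are tree-level results for flavor-universal fermions and a single $U(1)$ site. A purely Higgsless model cannot account for the observed 125 GeV scalar, and exchange of such a scalar would modify eqn. (3.7) and the bounds that use it. Eqns. (4.1), (6.4) and (7.3) depend only on the gauge boson mass matrices and the couplings (3.1). They therefore continue to hold when scalars are added to the same linear moose.
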